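\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\pp}[1]{^{\langle #1 \rangle}}
\newcommand{\pl}[1]{_{[#1]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Empty simplices and Gale's evenness condition]
{Empty simplices of polytopes and Gale's evenness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Nagel's theorem, conjectured by Kalai, Kleinschmidt, and Lee,
that the Billera-Lee polytope has the most empty simplices of each dimension among the
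simplicial polytopes with its $h$-vector. We bound the number of empty simplices by
counting two kinds of monomials. Then we use Gale's evenness condition to turn each of
these monomials into an empty simplex of the Billera-Lee polytope. The explicit optimal
bounds follow. No free resolutions, linkage, or generic initial ideals are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a simplicial $d$-polytope with $f_i$ faces of dimension $i$, where
$f_{-1} := 1$. Its {\em $h$-vector} $\underline{h} = (h_0,\ldots,h_d)$ is given by
$\sum_k h_k z^k = \sum_k f_{k-1} z^k (1-z)^{d-k}$. We put $g_0 := 1$,
\[
g_k := h_k - h_{k-1} \quad \text{if } 1 \leq k \leq \tfrac{d}{2}, \qquad \text{and}
\qquad g_k := 0 \quad \text{if } k > \tfrac{d}{2}.
\]
According to the $g$-theorem, the $h$-vectors of simplicial polytopes are the symmetric
vectors for which $(g_k)$ is the Hilbert function of a standard graded algebra. Stanley
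\cite{Stanley} found such an algebra for each polytope. Billera and Lee \cite{BL} built a
polytope $P_{BL}(\underline{h})$ for each such vector.

An {\em empty $j$-simplex} of $P$ is a set of $j+1$ vertices that does not belong to the
boundary complex of $P$, although all its proper subsets do. We write $e_j(P)$ for the
number of these sets. The following statement was conjectured by Kalai, Kleinschmidt, and
Lee (\cite{Kalai-94}, Conjecture 2) and proved by Nagel (\cite{Nagel}, Theorem 2.3).

\begin{theorem}[Nagel] \label{thm-main}
If $P$ is a simplicial polytope with $h$-vector $\underline{h}$, then
$e_j(P) \leq e_j(P_{BL}(\underline{h}))$ for all $j$.
\end{theorem}

Nagel deduces this from a theorem of Migliore and Nagel (\cite{MN}, Theorem 9.6) on all
graded Betti numbers of the Stanley-Reisner ring. There the upper bound rests on the
theorem of Bigatti, Hulett, and Pardue, and its sharpness on the resolutions of Gorenstein
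ideals that are constructed by linkage. Murai \cite{Murai} computed Betti numbers for a
larger class of spheres by means of generic initial ideals. The more recent accounts
\cite{MNZ} and \cite{NZ} rely on \cite{MN} and \cite{Nagel}.

The purpose of this note is to prove Theorem \ref{thm-main} directly. We use only
ingredients of the $g$-theorem itself, on which the earlier proof depends as well:
Stanley's algebra, Macaulay's theorem, and the description of $P_{BL}(\underline{h})$ by
facets of a cyclic polytope.

In Section \ref{sec-upper} we bound $e_j(P)$ by counting the minimal monomials inside a
lex-segment ideal and the maximal monomials outside it. This is the idea of \cite{MN},
Section 8, restricted to minimal generators, where it becomes linear algebra. The main
simplification is in Section \ref{sec-BL}. There we write down one empty simplex of
$P_{BL}(\underline{h})$ for each of these monomials and check it by inspecting facets.
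This completes the proof. In Section \ref{sec-explicit} we count the monomials and recover
the explicit bounds of \cite{Nagel}.


\section{Upper bounds for the number of generators} \label{sec-upper}

This section reduces the upper bound to a count of monomials. If $g_1 = 0$, then $P$ and
$P_{BL}(\underline{h})$ are simplices and there is nothing to prove. Thus we assume from
now on that $c := g_1 \geq 1$.

\begin{notation} \label{not-basic}
(i) We work over $K = \R$ and write $\fm$ for the homogeneous maximal ideal of the
polynomial ring at hand. For a graded module $M$, we set
\[
\mu_k(M) := \dim_K [M/\fm M]_k \qquad \text{and} \qquad
\sigma_k(M) := \dim_K [0 :_M \fm]_k.
\]

(ii) Order the monomials of each degree in $T := K[x_1,\ldots,x_c]$ lexicographically,
with $x_1 > \cdots > x_c$. If $V \subset [T]_k$ is a subspace, then $V^{\lex}$ is the span
of the $\dim_K V$ largest monomials of degree $k$.

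(iii) Let $U$ consist of the $g_k$ smallest monomials of degree $k$, for all $k \geq 0$.
Let $L \subset T$ be the span of the monomials that are not in $U$.
\end{notation}

We need two classical results. For the first, see \cite{Macaulay} or \cite{BH}, Section
4.2. The second is the algebraic form of the necessity part of the $g$-theorem
\cite{Stanley}.

\begin{theorem}[Macaulay] \label{thm-Mac}
Each subspace $V \subset [T]_k$ satisfies
$[T]_1 \cdot V^{\lex} \subset ([T]_1 \cdot V)^{\lex}$.
\end{theorem}

\begin{theorem}[Stanley] \label{thm-Stanley}
The Stanley-Reisner ring $K[P]$ has a regular sequence of linear forms
$\theta_1,\ldots,\theta_d$ such that $A := K[P]/(\theta_1,\ldots,\theta_d)$ has the
following properties:
\begin{itemize}
\item[(i)] multiplication $[A]_k \times [A]_{d-k} \to [A]_d \cong K$ is a perfect pairing
for all $k$;
\item[(ii)] there is a linear form $\ell$ such that $\dim_K [A/\ell A]_k = g_k$ for all
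$k \geq 0$.
\end{itemize}
\end{theorem}

Write $A = S/J$, where $S$ is a polynomial ring in $f_0 - d = c+1$ variables. The empty
$j$-simplices of $P$ correspond to the minimal generators of degree $j+1$ of its
Stanley-Reisner ideal. Factoring out a $K[P]$-regular sequence preserves their number, so
\begin{equation} \label{eq-gens}
e_j(P) = \mu_{j+1}(J).
\end{equation}
Identify $S/\ell S$ with $T$, and let $I \subset T$ be the image of $J$. Then
$T/I = A/\ell A$. Hence $[L]_k = [I]_k^{\lex}$ for all $k$, and $L$ is an ideal by Theorem
\ref{thm-Mac}. We pass first from $J$ to $I$ and then from $I$ to $L$.

\begin{lemma} \label{lem-section}
For all $j$, we have $\mu_{j+1}(J) \leq \mu_{j+1}(I) + \sigma_{d-j}(T/I)$.
\end{lemma}

\begin{proof}
Put $N := 0 :_A \ell = (J : \ell)/J$. The kernel of $J \to I$ is $\ell \cdot (J : \ell)$,
and multiplication by $\ell$ maps $J + \fm (J : \ell)$ into $\fm J$. This gives an exact
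sequence
\[
[N/\fm N]_j \stackrel{\ell}{\longrightarrow} [J/\fm J]_{j+1} \longrightarrow
[I/\fm I]_{j+1} \longrightarrow 0.
\]
It remains to see that $\mu_j(N) = \sigma_{d-j}(T/I)$. Since $N$ is the orthogonal
complement of $\ell A$ in $A$, the induced pairings $[N]_k \times [T/I]_{d-k} \to K$ are
perfect. An element $b \in [T/I]_{d-j}$ is orthogonal to
$[\fm N]_j = [S]_1 \cdot [N]_{j-1}$ if and only if $[S]_1 \cdot b$ is orthogonal to
$[N]_{j-1}$, that is, if and only if $\fm b = 0$. The claim follows.
\end{proof}

\begin{lemma} \label{lem-lex}
For all $k$, we have $\mu_{k+1}(I) \leq \mu_{k+1}(L)$ and
$\sigma_k(T/I) \leq \sigma_k(T/L)$.
\end{lemma}

\begin{proof}
Theorem \ref{thm-Mac} with $V = [I]_k$ gives
$\dim_K [\fm L]_{k+1} \leq \dim_K [\fm I]_{k+1}$, which is the first claim. Now take
$V = [I : \fm]_k$. Then $[T]_1 \cdot V^{\lex} \subset [I]_{k+1}^{\lex} = [L]_{k+1}$. Thus
$\fm$ annihilates the subspace $V^{\lex}/[L]_k$ of $T/L$, whose dimension is
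$\dim_K V/[I]_k = \sigma_k(T/I)$.
\end{proof}

Together with (\ref{eq-gens}), the two lemmas yield:

\begin{corollary} \label{cor-upper}
For all $j$, we have $e_j(P) \leq \mu_{j+1}(L) + \sigma_{d-j}(T/L)$.
\end{corollary}

The first summand counts the minimal monomial generators of $L$ of degree $j+1$. The
second counts the monomials $u \in U$ of degree $d-j$ that are {\em maximal}, meaning that
$x_i u \in L$ for all $i$.


\section{The empty simplices of the Billera-Lee polytopes} \label{sec-BL}

We now show that each monomial counted in Corollary \ref{cor-upper} accounts for an empty
simplex of $P_{BL}(\underline{h})$. We begin by recalling the definition of this polytope.

Put $n := c+d+1$. We write $[a,b]$ for the set of integers $t$ with $a \leq t \leq b$, and
we call a set of the form $\{p, p+1\}$ a {\em pair}. Let $C$ be the boundary complex of
the cyclic $(d+1)$-polytope with vertices $0, 1,\ldots,n$. By Gale's evenness condition
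(\cite{Ziegler}, Theorem 0.7), a set of $d+1$ vertices is a facet of $C$ if and only if it
is a disjoint union of pairs and a subset of $\{0, n\}$. Note that every interval $[a,n]$
is such a union.

For a monomial $u = x_{a_1} \cdots x_{a_k}$ with $a_1 \leq \cdots \leq a_k$, we set
\[
p_i := a_i + 2i - 2 \qquad \text{and} \qquad G(u) := \{p_1,\ldots,p_k\}.
\]
Thus $p_{i+1} \geq p_i + 2$. If $2k \leq d$, then
\begin{equation} \label{eq-facet}
F(u) := \{p_1, p_1+1\} \cup \cdots \cup \{p_k, p_k+1\} \cup [c+2k+1, n]
\end{equation}
is a facet of $C$. Billera and Lee \cite{BL} show that the sets $F(u)$ with $u \in U$ are
the facets of a $d$-ball $\Delta$, and they construct $P_{BL}(\underline{h})$ as a
polytope with boundary complex $\partial \Delta$. (We number vertices and variables as in
\cite{Murai}, Section 2, which reverses the order in \cite{BL}. The extra vertex $0$ does
not occur in $\Delta$.)

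Call a facet of $C$ {\em outer} if it is not in $\Delta$. For example, all facets
containing $0$ are outer. Each ridge of $C$ lies in two facets, and the facets containing
a given face are connected through ridges containing that face. Hence:
\begin{equation} \label{eq-boundary}
\text{\em A face of $\Delta$ is in $\partial \Delta$ if and only if it lies in an outer
facet.}
\end{equation}

It is convenient to put $x_{c+1} := 1$. Appending this factor to $u$ does not change the
set (\ref{eq-facet}), as long as there are at most $\frac{d}{2}$ factors, because the new
pair is $\{c+2k+1, c+2k+2\}$. Since $U$ is closed under passing to divisors and to smaller
monomials of the same degree, we have:
\begin{equation} \label{eq-shift}
\text{\em If $x_{a_1} \cdots x_{a_k} \in U$ and $a_i \leq b_i \leq c+1$ for all $i$, then
$x_{b_1} \cdots x_{b_k} \in U$.}
\end{equation}

\begin{lemma} \label{lem-nonface}
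If $u \in L$ is a monomial, then $G(u)$ is not a face of $\Delta$.
\end{lemma}

\begin{proof}
Write $u = x_{a_1} \cdots x_{a_k}$ as above. Suppose that $G(u) \subset F(v)$, where
$v = x_{b_1} \cdots x_{b_l} \in U$ and $b_1 \leq \cdots \leq b_l$. Put $b_i := c+1$ for
$i > l$. Then $F(v)$ is covered by the increasing sequence of disjoint pairs
$\{b_i + 2i-2, b_i + 2i-1\}$, $i \geq 1$. No pair contains two elements of $G(u)$, so
$p_i$ lies in the $i$-th pair or in a later one. Hence $a_i \geq b_i$ for all $i \leq k$.
As $x_{b_1} \cdots x_{b_k}$ divides $v$, we get $u \in U$ from (\ref{eq-shift}), a
contradiction.
\end{proof}

\begin{proposition} \label{prop-empty}
Let $u$ be a monomial of degree $k$.
\begin{itemize}
\item[(a)] If $u$ is a minimal generator of $L$, then $G(u)$ is an empty $(k-1)$-simplex
of $P_{BL}(\underline{h})$.
\item[(b)] If $u$ is a maximal monomial of $U$, then $H(u) := F(u) \setminus G(u)$ is an
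empty $(d-k)$-simplex of $P_{BL}(\underline{h})$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $u = x_{a_1} \cdots x_{a_k}$ with $a_1 \leq \cdots \leq a_k \leq c$.

(a) By Lemma \ref{lem-nonface}, $G(u)$ is not in $\partial \Delta$. Fix $i \leq k$. Since
$u/x_{a_i} \in U$, we have $2(k-1) \leq d$, and (\ref{eq-shift}) shows that
$v := x_{a_1} \cdots x_{a_{i-1}} \cdot x_{a_{i+1}+1} \cdots x_{a_k+1}$ is in $U$. The
corresponding facet of $\Delta$ is
\[
F(v) = \bigcup_{r < i} \{p_r, p_r+1\} \; \cup \; \bigcup_{r > i} \{p_r - 1, p_r\} \;
\cup \; [c+2k-1, n].
\]
It contains $G(u) \setminus \{p_i\}$. So does the outer facet obtained from it by
replacing $c+2k-1$ with $0$, because $p_k \leq c+2k-2$. Hence
$G(u) \setminus \{p_i\} \in \partial \Delta$ by (\ref{eq-boundary}).
\smallskip

(b) Put $q := c+2k < n$. The pairs $\{p_i, p_i+1\}$ lie in $[1, q-1]$, and
\[
H(u) = \{p_1+1,\ldots,p_k+1\} \cup [q+1, n]
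\]
is a face of $\Delta$. Let $E$ be any facet of $C$ containing $H(u)$, and decompose $E$ as
in Gale's condition. The vertex $p_i+1$ belongs to a pair of this decomposition, either
$\{p_i, p_i+1\}$ or $\{p_i+1, p_i+2\}$. These $k$ pairs are distinct, hence disjoint, and
they lie in $[1,q]$. Together with $[q+1,n]$ they exhaust the $d+1$ vertices of $E$. Thus
$E = F(x_{b_1} \cdots x_{b_k})$ with $b_i \in \{a_i, a_i+1\}$, and $E \in \Delta$ by
(\ref{eq-shift}). Now (\ref{eq-boundary}) gives $H(u) \notin \partial \Delta$.

It remains to find, for each $t \in H(u)$, an outer facet containing
$H(u) \setminus \{t\}$. We modify $F(u)$ as follows.
\begin{itemize}
\item[(1)] If $t = p_i+1$, replace $\{p_i, p_i+1\}$ with $\{0, q\}$.
\item[(2)] If $t > q$ and $t-q$ is odd, replace $t$ with $0$.
\item[(3)] If $t > q$ and $t-q$ is even, replace $t$ with $q$.
\end{itemize}
Each resulting set satisfies Gale's condition: in (1) the final interval becomes $[q,n]$,
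in (2) the interval $[q+1,t-1]$ splits into pairs, and in (3) so does $[q,t-1]$. The first
two facets are outer because they contain $0$. The third contains
$G(u) \cup \{q\} = G(u x_c)$. Since $u x_c \in L$, it is outer by Lemma \ref{lem-nonface}.
\end{proof}

We arrive at Theorem \ref{thm-main} in a more precise form.

\begin{theorem} \label{thm-precise}
Let $P$ be a simplicial $d$-polytope with $h$-vector $\underline{h}$ that is not a
simplex. Then, for all $j$,
\[
e_j(P) \; \leq \; \mu_{j+1}(L) + \sigma_{d-j}(T/L) \; = \; e_j(P_{BL}(\underline{h})).
\]
Moreover, Proposition \ref{prop-empty} lists every empty simplex of
$P_{BL}(\underline{h})$ exactly once.
\end{theorem}

\begin{proof}
The sets in Proposition \ref{prop-empty} are distinct. Indeed, those in (b) are faces of
$\Delta$ and those in (a) are not, and in either case the set determines $k$ and
$p_1,\ldots,p_k$, hence $u$. It follows that
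$e_j(P_{BL}(\underline{h})) \geq \mu_{j+1}(L) + \sigma_{d-j}(T/L)$. Now apply Corollary
\ref{cor-upper} to $P$ and to $P_{BL}(\underline{h})$.
\end{proof}

\begin{example}
Let $\underline{h} = (1,3,4,3,1)$. Then $U = \{1, x_1, x_2, x_2^2\}$, and $\Delta$ has the
facets $34567$, $12567$, $23567$, $23457$. The generators $x_1^2$, $x_1 x_2$, $x_2^3$ of
$L$ give the empty simplices $13$, $14$, $246$. The maximal monomials $x_1$ and $x_2^2$
give the remaining ones, $2567$ and $357$.
\end{example}

\begin{remark} \label{rem-credit}
The ball $\Delta$ is one of Kalai's squeezed balls \cite{Kalai-88}. The sets $G(u)$ in
Proposition \ref{prop-empty}(a) are known from Murai's description of the Stanley-Reisner
ideals of these balls (\cite{Murai}; cf.\ also \cite{JN}). For the related balls defined
by letterplace ideals, the boundary has been described by means of canonical modules in
\cite{DFN}; see \cite{FGM} for the connection with squeezed balls. For arbitrary
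polytopes, the relation between large empty simplices and the socle of $A/\ell A$ is
studied in \cite{MNZ}. The point of the argument above is that one only has to exhibit
empty simplices, which Gale's condition does. The upper bound then shows that there are no
others.
\end{remark}


\section{Explicit bounds in terms of the $g$-vector} \label{sec-explicit}

To make Theorem \ref{thm-precise} numerical, we count the two kinds of monomials in the
standard way (cf.\ \cite{BH}, Section 4.2).

\begin{notation}
For positive integers $b$ and $k$, write $b = \sum_{r=s}^k \binom{m_r}{r}$ with
$m_k > \cdots > m_s \geq s \geq 1$. As in \cite{Nagel}, we set
\[
b\pp{k} := \sum_{r=s}^k \binom{m_r+1}{r+1}, \qquad
b\pl{k} := \sum_{r=s}^k \binom{m_r-1}{r-1}, \qquad 0\pp{k} := 0\pl{k} := 0.
\]
\end{notation}

The next statement is \cite{Nagel}, Corollary 4.6.

\begin{corollary} \label{cor-explicit}
If $P$ is a simplicial $d$-polytope that is not a simplex, then
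\[
e_j(P) \leq
\begin{cases}
g_j\pp{j} - g_{j+1} & \text{if } 1 \leq j < \frac{d}{2}, \\[.5ex]
g_j\pp{j} + g_j & \text{if } j = \frac{d}{2}, \\[.5ex]
g_{d-j} - (g_{d-j+1})\pl{d-j+1} & \text{if } \frac{d}{2} < j \leq d.
\end{cases}
\]
For the Billera-Lee polytopes, equality holds for all $j$.
\end{corollary}

\begin{proof}
The $b = \sum_r \binom{m_r}{r}$ smallest monomials of degree $k$ begin with the
$\binom{m_k}{k}$ monomials in the last $m_k - k + 1$ variables. The others are the
preceding variable times the $b - \binom{m_k}{k}$ smallest monomials of degree $k-1$. By
induction, our $b$ monomials split into blocks
\begin{equation} \label{eq-block}
w_r \cdot \{\text{monomials of degree $r$ in the last $m_r - r + 1$ variables}\}
\end{equation}
of size $\binom{m_r}{r}$, where $w_r$ is a monomial in the earlier variables.

A monomial of degree $k+1$ lies outside $\fm L$ if and only if its largest divisor of
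degree $k$, obtained by removing its last variable, is in $U$. So these monomials arise
from the blocks of $U$ in degree $k$ by replacing ``degree $r$'' with ``degree $r+1$'' in
(\ref{eq-block}). Hence
\[
\mu_{k+1}(L) = g_k\pp{k} - g_{k+1} \qquad (k \geq 1).
\]
A monomial $u \in U$ fails to be maximal if and only if $u x_c \in U$. The block
(\ref{eq-block}) contains $\binom{m_r-1}{r-1}$ multiples of $x_c$. Using the blocks of $U$
in degree $k+1$, we get
\[
\sigma_k(T/L) = g_k - (g_{k+1})\pl{k+1} \qquad (k \geq 0).
\]
Since $g_k = 0$ for $k > \frac{d}{2}$, Theorem \ref{thm-precise} gives the assertions.
\end{proof}

\begin{remark}
Nagel derives Corollary \ref{cor-explicit} from explicit optimal bounds for all graded
Betti numbers of a standard graded algebra (\cite{Nagel}, Theorem 3.12). We have not needed
these bounds, but they can be read off from the same blocks. Let now $K$ be any field, let
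$I \subset T$ be any proper homogeneous ideal, and put $L := \bigoplus_k [I]_k^{\lex}$. As
in \cite{Nagel}, one starts from the inequality
$\beta_{i+1,i+k}(T/I) \leq \beta_{i+1,i+k}(T/L)$ of Bigatti \cite{Bigatti}, Hulett
\cite{Hulett}, and Pardue \cite{Pardue}. By Eliahou and Kervaire \cite{EK}, the right-hand
side is a sum over the minimal generators of $L$ of degree $k$, in which a generator with
last variable $x_{c-t}$ contributes $\binom{c-1-t}{i}$. For $k = 1$ this sum is
$\binom{\dim_K [I]_1}{i+1}$. For $k \geq 2$, let $\sum_r \binom{m'_r}{r}$ and
$\sum_r \binom{m_r}{r}$ be the expansions of $\dim_K [T/I]_{k-1}$ and $\dim_K [T/I]_k$ in
degrees $k-1$ and $k$. The block (\ref{eq-block}) has $\binom{m_r-1-t}{r-1}$ monomials
with last variable $x_{c-t}$, where $0 \leq t \leq m_r - r$. Summing over the monomials of
degree $k$ outside $\fm L$ and subtracting the sum over those outside $L$, we find that
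$\beta_{i+1,i+k}(T/L)$ equals
\[
\sum_r \sum_{t=0}^{m'_r - r} \binom{m'_r - t}{r} \binom{c-1-t}{i} -
\sum_r \sum_{t=0}^{m_r - r} \binom{m_r - 1 - t}{r-1} \binom{c-1-t}{i},
\]
which is Nagel's bound.
\end{remark}


\end{document}
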